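\documentclass{amsart}
\usepackage{times,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Definition}[Lemma]{Definition}

\def\H{\mathfrak H}
\def\A{\mathbb A}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\O{\mathcal O}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cM{\mathcal M}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\Spin{\mathrm{Spin}}
\def\St{\mathrm{St}}
\def\wt{\widetilde}
\def\tr{\operatorname{tr}}
\def\nm{\operatorname{nm}}
\def\Hom{\operatorname{Hom}}
\def\SM#1#2#3#4{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

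\begin{document}

\title{The converse problem for Borcherds forms on Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every compact Shimura curve $X_U$ over $\Q$ attached to a ternary quadratic space, we determine up to powers which modular forms with a CM-divisor are Borcherds forms. There are exactly two obstructions. One comes from newforms of odd analytic rank at least $3$ and the other from unary theta series of weight $3/2$. On $X_0^D(N)/W_{D,N}$ with $N$ squarefree, the second is absent and Borcherds forms are characterized by the twists of their divisors. The first occurs for infinitely many $D$, already for $N=1$. We also prove that Borcherds forms with integral input have congruence characters, and that the criterion for a trivial character assumed by Guo and Yang fails for infinitely many $D$.
\end{abstract}
\maketitle

\section{Introduction}

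Let $B$ be an indefinite quaternion algebra over $\Q$ of discriminant $D>1$. The Shimura curves attached to $B$ have no cusps, and hence no modular units. Borcherds forms \cite{Bo1} are the natural substitute, since both their divisors and their values at CM-points can be computed. Guo and Yang \cite{GY} used them to find the equations of all hyperelliptic curves $X_0^D(N)$, and Assaf and Hashimoto \cite{AH} have recently applied the method to Atkin--Lehner quotients.

The method raises two questions, both left open in \cite{GY}. The first is to characterize the modular forms on the full Atkin--Lehner quotient $X_0^D(N)/W_{D,N}$ that are Borcherds forms. The second is whether the character of a Borcherds form can be read off at the elliptic points when the genus is positive.

The first question is a case of the converse problem \cite[Problem 16.10]{Bo1}. For many lattices of signature $(n,2)$ with $n\ge2$, every modular form with a special divisor is a Borcherds form \cite{Br1,Br2,Me}. For $n=1$ this is false. Bruinier and Ono \cite[Section 8.3]{BO} gave a counterexample on a modular curve, coming from the Gross--Zagier formula. Bruinier and Schwagenscheidt \cite{BS} then studied $X_0(N)$ by lifting harmonic Maass forms, and related the finiteness of the resulting characters to central derivatives of $L$-functions. They rely on the newform theory of Jacobi forms and on expansions at the cusps. For $D>1$, a converse theorem was verified case by case in \cite{GY} when $D$ is even and $X_0^D(N)$ is hyperelliptic.

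In this paper we solve the problem, up to powers, for all $D>1$ and all levels. Let $G$ be the algebraic group $B^\times/\Q^\times$. For a compact open subgroup $U$ of $G(\A_f)$, let $X_U$ be the canonical model over $\Q$ of
$$G(\Q)\backslash\H^\pm\times G(\A_f)/U.$$
By a \emph{CM-divisor} we mean a $\Q$-linear combination of Galois orbits of CM-points. Let $\cD_U$ be the space of CM-divisors on $X_U$. Let $\cP_U$ be the subspace of those having a nonzero multiple that is the divisor of a meromorphic modular form, and let $\cB_U\subset\cP_U$ be the span of the divisors of Borcherds forms. The converse theorem holds up to powers precisely when $\cB_U=\cP_U$.

The answer involves two families of representations of $G(\A_f)$. Let $\Pi$ be the set of automorphic representations of $\PGL_2(\A)$ that are generated by a newform of weight $2$, have root number $-1$, and are square-integrable at all $p|D$. For $\pi\in\Pi$, let $\pi^B$ be the finite part of its Jacquet--Langlands transfer to $G$. Next, let $\cM_p$ be the representation of $\PGL_2(\Q_p)$ on smooth measures on $\P^1(\Q_p)$. The measures of total mass $0$ form the Steinberg representation $\St_p$. For an imaginary quadratic field $K$ that embeds in $B$, with character $\chi_K$, and a set $S$ consisting of an odd number of primes split in $K$, put
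$$
\cE_{K,S}=\bigotimes_{p\text{ nonsplit}}(\chi_{K,p}\circ\nm)\otimes\bigotimes_{p\in S}\St_p\otimes\bigotimes_{p\text{ split},\ p\notin S}\cM_p .
$$

\begin{Theorem}\label{thm:main}
For every $U$, we have
$$
\dim\cP_U/\cB_U=\sum_{\pi\in\Pi,\ L'(1/2,\pi)=0}\dim(\pi^B)^U+\sum_{K,S}\dim\cE_{K,S}^U .
$$
\end{Theorem}

On the curves considered by Guo and Yang the second sum vanishes, and there is a characterization of Borcherds forms in the spirit of Weil's converse theorem. The CM-divisors on these curves are spanned by the Heegner divisors $H_n$. Their twists $H_{n,\Delta}$ by genus characters are defined in Section \ref{sec:AL}. We call $\Delta$ \emph{admissible} if it is $1$ or a positive fundamental discriminant with $\chi_\Delta(p)=1$ for all $p|2DN$.

\begin{Theorem}\label{thm:AL}
Let $X=X_0^D(N)/W_{D,N}$ with $N$ squarefree, and let $L$ be the lattice of elements of trace $0$ in the Eichler order.
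\begin{enumerate}
\item A CM-divisor $\sum a_nH_n$ has a nonzero multiple that is the divisor of a Borcherds form if and only if, for every admissible $\Delta$, a nonzero multiple of $\sum a_nH_{n,\Delta}$ is the divisor of a modular form. In that case the input may be taken to be of type $\rho_L$ and invariant under $O_L^+$.
\item The dimension of $\cP_U/\cB_U$ for $X$ is the number of newforms $f$ occurring in the Jacobian of $X$ with $L'(f,1)=0$.
\end{enumerate}
\end{Theorem}

The obstruction in (2) is not sporadic.

\begin{Theorem}\label{thm:infinite}
Fix a squarefree positive integer $D_0$. For large $T$, there are $\gg T^{1/3}(\log T)^{-6}$ discriminants $D\le T$ divisible by $D_0$ such that $X_0^D(1)/W_{D,1}$ carries a modular function with a CM-divisor, no nonzero power of which is a Borcherds form.
\end{Theorem}

The proof also shows that, for every $B$, the first sum in Theorem \ref{thm:main} is unbounded as $U$ shrinks. The same is clearly true of the second.

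We turn to the second question. In genus $0$, a Borcherds form of even weight $k$ on $X_0^D(N)/W_{D,N}$ has a trivial character if and only if its order is congruent to $k/2$ modulo $2$ at every elliptic point of order different from $3$. In \cite[Section 4.3]{GY} this criterion is assumed in positive genus.

\begin{Theorem}\label{thm:char}
\begin{enumerate}
\item If a Borcherds form on a Shimura curve has even weight and all Fourier coefficients of its input are integers, then its character is trivial on a congruence subgroup.
\item If every prime divisor of $D$ is congruent to $1$ modulo $3$, then the criterion above is false for $X_0^D(1)/W_{D,1}$.
\end{enumerate}
\end{Theorem}

The smallest case of (2) is $D=91$. The three curves to which the assumption is applied in \cite{GY} have even $D$, so (2) does not affect them. Theorems \ref{thm:main} and \ref{thm:AL} are statements up to powers, and we do not determine the smallest power needed.

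Our starting point is the Serre duality argument of Borcherds \cite{Bo2}. We use it to identify the quotient $\cD_U/\cB_U$ with a full theta lift of the space of cusp forms of weight $3/2$. The theorems of Waldspurger and of Yuan, Zhang and Zhang then account for the first sum. The second sum requires a local computation, because the theta lifts involved are reducible. That unary theta series behave exceptionally was noticed for twisted products on $X_0(N)$ in \cite{BS}.

Section \ref{sec:prelim} collects the results that we quote. We prove Theorem \ref{thm:main} in Section \ref{sec:relations} and Theorem \ref{thm:AL} in Section \ref{sec:AL}. Section \ref{sec:examples} constructs the examples in Theorem \ref{thm:infinite}. Section \ref{sec:char}, which is independent of Sections \ref{sec:relations}--\ref{sec:examples}, treats characters.

\section{Borcherds forms}\label{sec:prelim}

\subsection{Borcherds forms on Shimura curves}

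Let $V=\{x\in B:\tr x=0\}$. Fix $s\in\Q_{>0}$ and put $Q(x)=\nm(x)/s$. Every anisotropic space of signature $(1,2)$ arises in this way, and $G=\mathrm{SO}(V)$. Let $\Omega=\cS(V(\A_f))$ be the space of locally constant functions of compact support. For an even lattice $L$ in $V$, we regard $\Omega_L=\C[L^\vee/L]$ as a subspace of $\Omega$, with $e_\mu$ the characteristic function of $\mu+\widehat L$.

Let $\cB\subset\cP\subset\cD$ be the direct limits under pullback of the complexifications of $\cB_U\subset\cP_U\subset\cD_U$. They are smooth representations of $G(\A_f)$. By averaging, their $U$-invariants are the complexified spaces of level $U$.

For $m\in\Q_{>0}$ and $\varphi\in\Omega^U$, let $Z(m,\varphi)$ be the divisor on $X_U$ whose pullback to $\H^\pm\times G(\A_f)$ has multiplicity
$$\frac12\sum_{x\in V,\ Q(x)=m,\ x\tau=\tau}\varphi(g^{-1}xg)$$
at $(\tau,g)$. If the quadric $Q=m$ has a point over $\A_f$, then it has a rational point and $G(\A_f)$ acts transitively on it. Together with the Shimura reciprocity law, this gives the following facts.
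\begin{enumerate}
\item[(Z1)] $Z(m,\varphi)=0$ if and only if $\varphi(x)+\varphi(-x)=0$ for all $x\in V(\A_f)$ with $Q(x)=m$.
\item[(Z2)] For fixed $m$, the $Z(m,\varphi)$ fill out the part of $\cD$ supported on points with complex multiplication by $\Q(\sqrt{-sm})$.
\item[(Z3)] $Z(m,\varphi(a\,\cdot))=Z(a^2m,\varphi)$ for $a\in\Q_{>0}$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 13.3]{Bo1}, \cite{Ku}}]\label{A}
Let $F=\sum c_\mu(n)q^ne_\mu$ be a weakly holomorphic modular form of weight $1/2$ and type $\rho_L$, with values in $\Omega_L^U$ and with $c_\mu(n)\in\Z$ for $n\le0$. Then there is a meromorphic modular form $\psi_F$ on $X_U$, of weight $c_0(0)$ and with a unitary character, whose divisor is
$$\sum_{m>0}\sum_\mu c_\mu(-m)Z(m,e_\mu).$$
\end{theorem}

These are the \emph{Borcherds forms}, and $F$ is the \emph{input}. Their characters have finite order by the correction to \cite{Bo2}, so $\cB\subset\cP$.

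\begin{theorem}[{\cite[Theorem 3.1]{Bo2}, \cite[Theorem 1.17]{Br1}, \cite{McG}}]\label{B}
Finitely many numbers $c_\mu(-m)=c_{-\mu}(-m)$, with $m>0$ and $m\equiv Q(\mu)\bmod 1$, are the negative coefficients of a weakly holomorphic form of weight $1/2$ and type $\rho_L$ if and only if $\sum c_\mu(-m)b_\mu(m)=0$ for every cusp form $\sum b_\mu(m)q^me_\mu$ of weight $3/2$ and the dual type. All these spaces of modular forms have bases with integer coefficients.
\end{theorem}

Let $J_U$ be the Jacobian of $X_U$, and let $\xi$ be the rational multiple of the Hodge class that has degree $1$ on each geometric component. The Galois group permutes the components transitively, so a CM-divisor $Z$ has the same degree $\deg Z$ on all of them. The map $Z\mapsto Z-(\deg Z)\xi$ gives an equivariant map
\begin{equation}\label{eq:j}
j:\cD\longrightarrow\varinjlim J_U(\Q)\otimes\C,\qquad \ker j=\cP .
\end{equation}
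Its target is a direct sum of transfers to $G(\A_f)$ of newforms of weight $2$.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{YZZ}}]\label{C}
Let $\pi\in\Pi$, let $K\subset B$ be imaginary quadratic, and let $T_K=K^\times/\Q^\times$. The following are equivalent.
\begin{enumerate}
\item For some point $z$ with complex multiplication by $K$, on some $X_U$, the trace to $K$ of $z-\xi_z$ has a nonzero $\pi$-component in $J_U(K)\otimes\C$. Here $\xi_z$ is the restriction of $\xi$ to the component of $z$.
\item $\Hom_{T_K(\A_f)}(\pi^B,\C)\ne0$, and $L(w,\pi)L(w,\pi\otimes\chi_K)$ has a nonzero derivative at $w=1/2$.
\end{enumerate}
\end{theorem}

\subsection{Modular forms of weight $3/2$}

Let $\wt S$ be the metaplectic cover of $\SL_2(\A_f)$ and $\wt S_0$ the inverse image of $\SL_2(\widehat\Z)$. The group $\wt S$ acts on the space $\cA$ of all cusp forms of weight $3/2$ on congruence subgroups. It also acts on $\Omega$ by the Weil representation, commuting with $G(\A_f)$. We normalize the additive character $\mathbf e$ of $\A_f$ so that theta series of positive definite spaces are equivariant. The vector-valued cusp forms in Theorem \ref{B} are then the $\wt S_0$-maps $\Omega_L\to\cA$.

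For an irreducible $\sigma=\otimes\sigma_p\subset\cA$, the maximal $\sigma$-isotypic quotient of $\Omega$ has the form $\sigma\otimes\Theta(\sigma)$. The representation $\Theta(\sigma)=\otimes\Theta(\sigma_p)$ of $G(\A_f)$ is the \emph{full theta lift} of $\sigma$. Thus
\begin{equation}\label{eq:theta}
\Hom_{\wt S}(\Omega^U,\sigma)=(\Theta(\sigma)^U)^* .
\end{equation}

For a squarefree integer $t>0$, let $\cA_t$ be the space of unary theta series $\sum_{x\in\Q}\phi(x)xq^{tx^2}$ with $\phi\in\cS(\A_f)$ odd. Let $\cA_0$ be the orthogonal complement of all the $\cA_t$.

\begin{theorem}[Waldspurger \cite{W1,W2}]\label{D}
The representation $\cA_0$ is multiplicity free, and the following hold.
\begin{enumerate}
\item Its constituents with $\Theta(\sigma)\neq0$ are the representations $\sigma_s(\pi)=\otimes\theta_s(\pi_p^B)$ with $\pi\in\Pi$, where $\theta_s$ is the local theta correspondence for $(V,Q)$. Moreover, $\Theta(\sigma_s(\pi))=\pi^B$.
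\item If a form in $\sigma_s(\pi)$ has a nonzero coefficient at $q^m$, then $L(1/2,\pi\otimes\chi_K)\neq0$ for $K=\Q(\sqrt{-sm})$.
\item If $\pi_p$ is a principal series representation, then $\theta_s(\pi_p\otimes\chi_s)\simeq\theta_1(\pi_p)$, where $\chi_s$ is the character of $\Q_p(\sqrt s)$.
\end{enumerate}
\end{theorem}

Part (1) is the following case of Waldspurger's multiplicity formula. A member of the packet of $\pi$ is specified by a quaternion algebra at each place, and it is automorphic exactly when the product of their Hasse invariants is the root number of $\pi$. Holomorphic forms of weight $3/2$ correspond to the definite algebra at infinity. The algebra $B$ ramifies at an even number of primes, so the product is $-1$. The full local lifts are irreducible because $\pi_p$ is tempered \cite[Section 8]{GS}.

\section{Relations among CM-divisors}\label{sec:relations}

\subsection{Lifts of unary theta series}

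Let $\omega_t=\omega_t^+\oplus\omega_t^-$ be the Weil representation on $\cS(\Q_p)$ attached to $tx^2$, split into even and odd functions. Both summands are irreducible, and $\omega_t^-$ is supercuspidal.

\begin{Lemma}\label{lem:local}
Let $K=\Q(\sqrt{-st})$.
\begin{enumerate}
\item If $p$ splits in $K$ and $p|D$, then $\Theta(\omega_t^\pm)=0$.
\item If $p$ splits in $K$ and $p\nmid D$, then $\Theta(\omega_t^+)=\cM_p$ and $\Theta(\omega_t^-)=\St_p$.
\item If $p$ does not split in $K$, let $\epsilon=-$ for $p|D$ and $\epsilon=+$ otherwise. Then $\Theta(\omega_t^\epsilon)=\chi_{K,p}\circ\nm$ and $\Theta(\omega_t^{-\epsilon})=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The representations $\omega_t^\pm$ have Whittaker functionals for the square class of $t$ and for no other class. The Whittaker functionals on $\cS(V_p)$ for $t$ are the distributions on the quadric $Q=t$. In case (1) this quadric is empty, which proves (1).

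In case (2), the space $V_p\oplus\langle-t\rangle$ is a sum of two hyperbolic planes. The representation $\Theta(\omega_t^+)\oplus\Theta(\omega_t^-)$ is the space of $\SL_2(\Q_p)$-coinvariants of $\cS(V_p\oplus\langle-t\rangle)$. By Rallis' theorem \cite[Chapter 3, IV]{MVW}, a function vanishes in the coinvariants if and only if its integrals over all isotropic planes vanish.

There are two families of isotropic planes, interchanged by the sign change on $\langle-t\rangle$. Intersecting with $V_p$ identifies each family with the set $\P^1(\Q_p)$ of isotropic lines in $V_p$. The stabilizer of a plane in $G(\Q_p)$ is a Borel subgroup, and its determinant on the plane is the positive root. Hence the integrals over one family define an element of $\cM_p$. Taking sums and differences, we obtain embeddings $\Theta(\omega_t^\pm)\hookrightarrow\cM_p$.

The only nonzero proper subrepresentation of $\cM_p$ is $\St_p$. The image of $\Theta(\omega_t^+)$ contains a positive measure, so it is all of $\cM_p$. The image of $\Theta(\omega_t^-)$ is nonzero, since integrals over distinct planes are distinct functionals. It is irreducible because $\omega_t^-$ is supercuspidal \cite[Chapter 3, IV]{MVW}, and so it is $\St_p$.

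In case (3), the assertion for the maximal semisimple quotients of the lifts is part of Waldspurger's local correspondence \cite{W2}. It remains to show that the lifts are semisimple. For $p|D$ this is clear, as $G(\Q_p)$ is compact. For $p\nmid D$, write $V_p$ as the sum of a hyperbolic plane and $\langle a\rangle$. A Whittaker functional on $\Theta(\omega_t^\pm)$ gives one on $\omega_t^\pm$ for the class of $a$ \cite[Section 9]{GS}. Since $p$ does not split in $K$, the number $a/t$ is not a square. So the lift, which has finite length, has no generic constituent. Its constituents are therefore characters, and the action factors through the finite group $\Q_p^\times/\Q_p^{\times2}$.
\end{proof}

\begin{Lemma}\label{lem:unary}
The nonzero representations $\Theta(\sigma)$, with $\sigma$ a constituent of $\bigoplus_{t>0}\cA_t$, are the $\cE_{K,S}$, each occurring once.
\end{Lemma}

\begin{proof}
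The constituents of $\cA_t$ are the products $\otimes_p\omega_t^{\epsilon_p}$ with an odd number of minus signs. By Lemma \ref{lem:local}, such a product has a nonzero lift exactly when $K$ embeds in $B$ and the nonsplit primes carrying a minus sign are the prime divisors of $D$. There is an even number of these. Hence the set $S$ of split primes carrying a minus sign is an arbitrary set of odd cardinality.
\end{proof}

For a given $U$, only finitely many $\sigma\subset\cA$ have $\Theta(\sigma)^U\ne0$. Indeed, the conductor of $\pi$ is bounded, and a prime at which $U$ contains $\PGL_2(\Z_p)$ can neither ramify in $K$ nor lie in $S$.

\subsection{Duality}

For a linear functional $\lambda$ on $\cD^U$ and $\varphi\in\Omega^U$, define the formal series
$$\Phi_\lambda(\varphi)=\sum_{m>0}\lambda(Z(m,\varphi))q^m .$$
Let $P\subset\wt S$ be generated by the lifts of $\SM1b01$ with $b\in\A_f$ and of $\SM a00{1/a}$ with $a\in\Q_{>0}$. These elements send $\varphi(x)$ to $\mathbf e(bQ(x))\varphi(x)$ and $a^{-3/2}\varphi(ax)$, respectively. They send $q^m$ to $\mathbf e(bm)q^m$ and $a^{-3/2}q^{m/a^2}$. By (Z1) and (Z3), the map $\Phi_\lambda$ always commutes with $P$. Since $\A_f^\times=\Q_{>0}\widehat\Z^\times$, we have $\wt S=P\wt S_0$.

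\begin{Lemma}\label{lem:iwasawa}
Let $L$ be an even lattice with $\widehat L$ stable under $U$. The following are equivalent.
\begin{enumerate}
\item $\lambda$ vanishes on the divisor of $\psi_F$ for every input $F$ with values in $\Omega_L^U$.
\item $\Phi_\lambda$ restricts to an $\wt S_0$-map $\Omega_L^U\to\cA$.
\item $\Phi_\lambda$ restricts to an $\wt S$-map from the span of $P\Omega_L^U$ to $\cA$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Theorem \ref{B}, the negative coefficients of the inputs $F$ span the annihilator of the space of $U$-invariant cusp forms. That space is finite-dimensional, so it is its own double annihilator. With Theorem \ref{A}, this shows that (1) and (2) are equivalent.

Clearly (3) implies (2). Assume (2), and let $\varphi\in\Omega_L^U$, $b\in P$ and $g\in\wt S$. Write $gb=b'k$ with $b'\in P$ and $k\in\wt S_0$. Then $gb\varphi\in P\Omega_L^U$, and
$$\Phi_\lambda(gb\varphi)=b'\Phi_\lambda(k\varphi)=b'k\Phi_\lambda(\varphi)=g\Phi_\lambda(b\varphi).\qedhere$$
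\end{proof}

\begin{Proposition}\label{prop:quotient}
The map $\lambda\mapsto\Phi_\lambda$ is an isomorphism from $(\cD^U/\cB^U)^*$ to $\Hom_{\wt S}(\Omega^U,\cA)$. Consequently, as representations of $G(\A_f)$,
\begin{equation}\label{eq:quotient}
\cD/\cB\simeq\bigoplus_{\pi\in\Pi}\pi^B\oplus\bigoplus_{K,S}\cE_{K,S}.
\end{equation}
\end{Proposition}

\begin{proof}
The space $\Omega^U$ is the union of the $\Omega_L^U$. So by Lemma \ref{lem:iwasawa}, $\lambda$ vanishes on $\cB^U$ if and only if $\Phi_\lambda\in\Hom_{\wt S}(\Omega^U,\cA)$. The map $\lambda\mapsto\Phi_\lambda$ is injective by (Z2).

Conversely, let $\Phi$ be an $\wt S$-map and let $a_m(\varphi)$ be the coefficient of $q^m$ in $\Phi(\varphi)$. Equivariance under unipotent elements shows that $a_m(\varphi)$ depends only on the restriction of $\varphi$ to the quadric $Q=m$. A lift of $-1\in\SL_2(\Z)$ acts on $\cA$ by a scalar. Since $1-2\equiv3\bmod4$, it acts on $\Omega$ by the same scalar times $\varphi(x)\mapsto\varphi(-x)$. So $\Phi$ vanishes on odd functions.

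By (Z1) and (Z2), we therefore have $a_m(\varphi)=\lambda_m(Z(m,\varphi))$ for a unique functional $\lambda_m$ on the divisors with complex multiplication by $\Q(\sqrt{-sm})$. Equivariance under diagonal elements and (Z3) give $\lambda_{a^2m}=\lambda_m$. Divisors belonging to different fields have disjoint supports, so the $\lambda_m$ define a single functional $\lambda$ with $\Phi=\Phi_\lambda$.

These isomorphisms are compatible with the action of $G(\A_f)$ as $U$ varies. Now \eqref{eq:quotient} follows from \eqref{eq:theta}, Theorem \ref{D}(1) and Lemma \ref{lem:unary}.
\end{proof}

\subsection{The image in the Jacobian}

\begin{Proposition}\label{prop:jac}
The map $j$ in \eqref{eq:j} vanishes on every summand $\cE_{K,S}$ of $\cD/\cB$. It is nonzero on the summand $\pi^B$ if and only if $L'(1/2,\pi)\ne0$.
\end{Proposition}

\begin{proof}
The representation $\cE_{K,S}$ is one-dimensional at infinitely many primes, whereas the transfer of a newform is infinite-dimensional at all $p\nmid D$. This proves the first assertion.

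Let $\pi\in\Pi$. Since $L(1/2,\pi)=0$, the derivative in Theorem \ref{C} is $L'(1/2,\pi)L(1/2,\pi\otimes\chi_K)$. If $L'(1/2,\pi)=0$, the $\pi$-components of the traces of all CM-points vanish, and so $j(\pi^B)=0$.

Suppose that $L'(1/2,\pi)\neq0$. Choose $m$ such that some form in $\sigma_s(\pi)$ has a nonzero coefficient at $q^m$, and let $K=\Q(\sqrt{-sm})$. By Theorem \ref{D}(2), $L(1/2,\pi\otimes\chi_K)\ne0$. Composing $\Omega\to\sigma_s(\pi)\otimes\pi^B$ with this coefficient gives a nonzero map $\Omega\to\pi^B$ that factors through restriction to the quadric $Q=m$. Thus the quadric is nonempty and $K$ embeds in $B$. The quadric is $T_K(\A_f)\backslash G(\A_f)$, so the self-dual representation $\pi^B$ has a nonzero $T_K(\A_f)$-invariant functional.

By Theorem \ref{C}, some trace to $K$ has a nonzero $\pi$-component $y$. Since $L(1/2,\pi\otimes\chi_K)\ne0$, the twist by $K$ of the abelian variety attached to $\pi$ has finitely many rational points \cite{KL}. Hence $\bar y=y$, and the trace to $\Q$ has $\pi$-component $2y\neq0$.
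\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The $\pi^B$ are irreducible and pairwise nonisomorphic. By Propositions \ref{prop:quotient} and \ref{prop:jac}, the kernel $\cP/\cB$ of $j$ on $\cD/\cB$ is therefore the sum of all the $\cE_{K,S}$ and of the $\pi^B$ with $L'(1/2,\pi)=0$. Take $U$-invariants.
\end{proof}

\begin{Example}
Let $K\subset B$ be imaginary quadratic, let $p$ split in $K$, and let $\O$ be an Eichler order of level $p$. Let $U$ be the image of $\{u\in\widehat\O^\times:\chi_K(\nm u)=1\}$. Then $X_U=X_0^D(p)\otimes K$. Since $\St_p$ has an Iwahori-fixed vector, $\cE_{K,\{p\}}^U\ne0$. So the converse theorem always fails on $X_0^D(p)$ if divisors defined over $K$ are allowed, whatever the analytic ranks are.
\end{Example}

\section{The curves $X_0^D(N)/W_{D,N}$}\label{sec:AL}

\subsection{Twisted CM-divisors}

Let $\O$ be an Eichler order of squarefree level $N$, and let $U=\prod U_p$ be the normalizer of $\widehat\O$ in $G(\A_f)$. Then $X_U=X_0^D(N)/W_{D,N}$. Put
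$$L=\O\cap V,\qquad\Lambda=\{2\alpha-\tr\alpha:\alpha\in\O\}.$$
For the form $\nm$ we have $L\subset\frac12\Lambda\subset L^\vee$.

\begin{Definition}
Let $\Delta$ be admissible. For $p\nmid\Delta$, let $\varphi_{\Delta,p}$ be the characteristic function of $\Lambda_p$. For $p|\Delta$, identify $\O_p$ with $M_2(\Z_p)$ and set $\varphi_{\Delta,p}(x)=\bigl(\frac{\det g}p\bigr)$ if $x\in\Lambda_p$ and
$$x\equiv g\SM0100g^{-1}\bmod p,\qquad g\in\GL_2(\F_p).$$
Set $\varphi_{\Delta,p}(x)=0$ for all other $x$. Let $\varphi_\Delta=\otimes\varphi_{\Delta,p}$. We define $H_{n,\Delta}$ to be the divisor on $X_U$ whose pullback to $\H$ is
$$\frac12\sum_{x\in\Lambda,\ \nm x=n\Delta}\varphi_\Delta(x)[\tau_x],$$
where $\tau_x$ is the fixed point of $x$. We write $H_n=H_{n,1}$.
\end{Definition}

The function $\varphi_\Delta$ is the genus character of \cite{GKZ}, and it transforms under $U$ by $\eta=\chi_\Delta\circ\nm$. Write $\Omega_\Delta$ for the Weil representation with $s=\Delta$. For $\Delta>1$, the curve of level $\ker\eta$ has two geometric components, and on them $Z(n,\varphi_\Delta)$ is $H_{n,\Delta}$ and $-H_{n,\Delta}$. In this way we regard $H_{n,\Delta}$ as an element of $\cD$.

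\begin{Lemma}\label{lem:orbit}
Two primitive vectors of $\Lambda_p$ with the same norm are conjugate under $U_p$.
\end{Lemma}

\begin{proof}
We may write the vectors as $2\alpha-\tr\alpha$ and $2\alpha'-\tr\alpha'$, where $\alpha$ and $\alpha'$ lie in $\O_p\setminus(\Z_p+p\O_p)$ and have the same characteristic polynomial. If $p|D$, then $U_p=G(\Q_p)$ and the Skolem--Noether theorem applies. If $p\nmid DN$, both matrices are nonscalar modulo $p$, so both are $\GL_2(\Z_p)$-conjugate to the companion matrix.

Let $p|N$ and write $\alpha=\SM ab{pc}d$. One of $a-d$, $b$, $c$ is a unit. Conjugation by $w=\SM01p0$ interchanges $a$ with $d$ and $b$ with $c$. Using $w$, we may assume that $\alpha$ and $\alpha'$ are nonscalar modulo $p$ and have the same upper left entry modulo $p$. They are then conjugate under $\GL_2(\Z_p)$. A conjugating matrix preserves their common eigenline modulo $p$, and so it lies in $\O_p^\times$.
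\end{proof}

\begin{Lemma}\label{lem:generate}
Let $\Delta$ be admissible.
\begin{enumerate}
\item The $\eta$-eigenspace of $U$ in $\Omega_\Delta$ is spanned by $P\varphi_\Delta$.
\item For $p\nmid2DN$, the vector $\varphi_{\Delta,p}$ is fixed by $\SL_2(\Z_p)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The span of $P\varphi_\Delta$ is stable under dilation by $p^{\pm1}$ at each prime separately, because dilation by a unit changes $\varphi_{\Delta,p}$ at most by a sign. It is also stable under multiplication by locally constant functions of $Q$. So (1) is a local statement.

An eigenfunction on $V_p$ is constant near $0$, and this constant vanishes if $p|\Delta$. After subtracting a multiple of a dilate of $\varphi_{\Delta,p}$, it is supported on finitely many sets $p^k\Lambda_p\setminus p^{k+1}\Lambda_p$. We may thus assume that it is supported on primitive vectors. If $p|\Delta$, it vanishes on vectors of unit norm, since $\eta$ is nontrivial on their stabilizers. So in all cases it is $\varphi_{\Delta,p}$ times a $U_p$-invariant function on primitive vectors. By Lemma \ref{lem:orbit} and compactness, the latter is a locally constant function of $Q$. This proves (1).

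Part (2) is standard for $p\nmid\Delta$, since $\Lambda_p$ is then self-dual. If $p|\Delta$, the dual of $p\Lambda_p$ for $\nm/\Delta$ is $\Lambda_p$. So $\SL_2(\Z_p)$ preserves the space of functions on $\Lambda_p/p\Lambda_p$. Only the nonzero nilpotent class supports an $\eta$-eigenfunction in this space. Hence $\varphi_{\Delta,p}$ spans a line stable under $\SL_2(\Z_p)$. The upper unipotent matrices act trivially on it, because $Q$ is integral on its support, and their conjugates generate $\SL_2(\Z_p)$.
\end{proof}

By (1) with $\Delta=1$ and (Z2), the $H_n$ span $\cD_U$.

\subsection{Proof of Theorem \ref{thm:AL}}

Let $K$ be imaginary quadratic and let $p$ ramify in $K$. Since $\nm\O_p^\times=\Z_p^\times$, the character $\chi_{K,p}\circ\nm$ is nontrivial on $U_p$. Hence $\cE_{K,S}^U=0$.

The newforms $f$ occurring in the Jacobian have level $DM$ with $M|N$, and Atkin--Lehner eigenvalue $-1$ at $p|D$ and $+1$ at $p|M$. Their root number is therefore $-1$. For the corresponding representation $\pi$, the space $(\pi^B)^U$ is a line. Part (2) now follows from Theorem \ref{thm:main}.

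We next show that the lattice $L$ suffices. A dilate of $\varphi_1$ lies in $\Omega_L^U$, so $P\Omega_L^U$ spans $\Omega^U$ by Lemma \ref{lem:generate}. By Lemma \ref{lem:iwasawa}, a functional that kills the divisors coming from $\Omega_L^U$ kills all of $\cB_U$. So those divisors span $\cB_U$, and their inputs are invariant under $O_L^+$. Conversely, let $Z\in\cD_U$ agree on $\H$ with the divisor of $\psi_F$ for some input $F$, not necessarily $U$-invariant. Both divisors are defined over $\Q$ on a curve of higher level, and they agree on one geometric component. They therefore agree on all components, and $Z\in\cB_U$.

It remains to prove the criterion in (1). Let $f$ and $\pi$ be as above and let $\Delta$ be admissible. Then $\pi\otimes\chi_\Delta\in\Pi$, and the $\eta$-eigenspace of $U$ in its transfer is a line. Apply Proposition \ref{prop:quotient} with $s=\Delta$. Projection to this line is a functional $\lambda_{f,\Delta}$, and
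$$g_{f,\Delta}=\Phi_{\lambda_{f,\Delta}}(\varphi_\Delta)=\sum_n\lambda_{f,\Delta}(H_{n,\Delta})q^n$$
lies in $\sigma_\Delta(\pi\otimes\chi_\Delta)$. It is nonzero by Lemma \ref{lem:generate}(1), and it is a pure tensor.

We claim that $g_{f,\Delta}$ is proportional to $g_{f,1}$. At $p|2DN$, the number $\Delta$ is the square of a unit. Dilation by this unit identifies the two local Weil representations and preserves $\Lambda_p$. So the local representations and the local vectors agree. At the other primes the local representations agree by Theorem \ref{D}(3). By Lemma \ref{lem:generate}(2), both local vectors lie in the space of $\SL_2(\Z_p)$-fixed vectors, which is a line. The claim follows from multiplicity one.

Write $g_{f,1}=\sum c_f(n)q^n$, and put $Z_\Delta=\sum a_nH_{n,\Delta}$ and $b_f=\sum a_nc_f(n)$. By Proposition \ref{prop:quotient},
\begin{equation}\label{eq:bor}
Z_1\in\cB\iff b_f=0\text{ for all }f.
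\end{equation}
By the claim, $\lambda_{f,\Delta}(Z_\Delta)$ is a nonzero constant times $b_f$. Every transfer of a newform that has an $\eta$-eigenvector is one of the twists considered above. So Proposition \ref{prop:jac} gives
\begin{equation}\label{eq:twist}
Z_\Delta\in\cP\iff b_fL'(f\otimes\chi_\Delta,1)=0\text{ for all }f.
\end{equation}
Since $f$ has root number $-1$, the theorem of Bump, Friedberg and Hoffstein \cite{BFH} provides an admissible $\Delta$ with $L'(f\otimes\chi_\Delta,1)\ne0$. Comparing \eqref{eq:bor} and \eqref{eq:twist} completes the proof. \qed

\section{An infinite family of counterexamples}\label{sec:examples}

By Theorem \ref{thm:AL}(2), we need elliptic curves of odd analytic rank at least $3$ that have split multiplicative reduction at every bad prime. We control the bad primes by means of primes in linear patterns. A related use of additive combinatorics, to produce curves of rank exactly $2$, appears in \cite{Zy}.

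Consider
$$E_{x,y}:\quad Y^2=X(X+u)(X+v),\qquad u=-144xy,\quad v=(x+y)(49x+4y).$$
We have $v-u=(x+4y)(49x+y)$.

\begin{Proposition}\label{prop:curve}
Let $D_1$ be a product of an even number of distinct primes greater than $3$. Let $x=D_1t\equiv1\bmod4$ and $y=8r$. Suppose that
\begin{equation}\label{eq:six}
t,\quad r,\quad x+y,\quad x+4y,\quad 49x+y,\quad 49x+4y
\end{equation}
are distinct primes not dividing $42D_1$. Then the conductor of $E_{x,y}$ is $6D_1$ times their product, and the reduction is split multiplicative at every bad prime. The analytic rank is odd and at least $3$.
\end{Proposition}

\begin{proof}
An odd prime dividing the discriminant divides exactly one of $u$, $v$ and $v-u$. The reduction is then multiplicative. In the three cases it is split if and only if $v$, $u$ or $-u$, respectively, is a square modulo $p$. We have
$$
\begin{array}{l|l}
p\text{ divides}&\text{congruence modulo }p\\\hline
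3&v\equiv(x+y)^2\\
x&v\equiv(2y)^2\\
r&v\equiv(7x)^2\\
x+y&u\equiv(12y)^2\\
49x+4y&u\equiv(42x)^2\\
x+4y&-u\equiv-(24y)^2\\
49x+y&-u\equiv-(84x)^2
\end{array}
$$
The last two primes are congruent to $1$ modulo $4$, so the reduction is split in every row.

At $2$ we have $v\equiv1\bmod8$ and $2^7|u$. The substitution $X=4X'$, $Y=8Y'+4X'$ gives
$$Y'^2+X'Y'=X'^3+\frac{u+v-1}4X'^2+\frac{uv}{16}X'.$$
This reduces to $Y'^2+X'Y'=X'^3$, which has a split node. The number of bad primes is even, so the root number is $-1$.

Besides $T_1=(0,0)$ and $T_2=(-u,0)$, the curve has the points
\begin{align*}
P_1&=\bigl(-48x(x+y),\ 48x(x+y)(x+4y)\bigr),\\
P_2&=\bigl(192y(x+y),\ 672y(x+y)(x+4y)\bigr).
\end{align*}
Under the descent homomorphism $(X,X+v)$ to $(\Q^\times/\Q^{\times2})^2$, these four points go to
$$(uv,v),\quad(-u,v-u),\quad(-3x(x+y),w),\quad(3y(x+y),w),$$
where $w=(x+y)(x+4y)$. Looking successively at the primes $49x+4y$, $49x+y$, $t$ and $r$, we see that the four classes are independent. Hence $E_{x,y}(\Q)$ has rank at least $2$. By the theorem of Gross--Zagier and Kolyvagin \cite{GZ,Ko}, the analytic rank is not $1$.
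\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Choose $D_1$ as in the proposition with $D_0|6D_1$, and write $t=4t'+D_1$. The expressions \eqref{eq:six} are affine linear forms in $(t',r)$ whose linear parts are pairwise nonproportional and have nonnegative coefficients.

For each prime $p$ there is a residue class at which none of them vanishes modulo $p$. If $p|2D_1$, take $t\equiv r\equiv1$. Otherwise $(x,y)$ can be prescribed modulo $p$. Take $(1,1)$ for $p=3$ and $(1,2)$ for $p=5$. For $p\ge7$, the zeros of six nonzero linear forms cannot exhaust $\P^1(\F_p)$.

By the theorem of Green, Tao and Ziegler \cite{GT1,GT2,GTZ}, such a system takes only prime values at $\gg R^2(\log R)^{-6}$ points of $[1,R]^2$. The remaining hypotheses of Proposition \ref{prop:curve} exclude $O(R)$ points. The resulting conductors $D$ are $O(R^6)$, and each arises a bounded number of times. This gives the stated count.

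The newform $f$ of $E_{x,y}$ has Atkin--Lehner eigenvalue $-1$ at every $p|D$. So it occurs in the Jacobian of $X_0^D(1)/W_{D,1}$, and $L'(f,1)=0$. By Theorem \ref{thm:AL}(2), there is a divisor in $\cP_U\setminus\cB_U$. The degree does not vanish on $\cB_U$, because the trivial representation is not a quotient of \eqref{eq:quotient}. We may therefore take this divisor to have degree $0$.
\end{proof}

\begin{Example}
Take $D_1=1$, $t=13$ and $r=5$. The curve is $Y^2=X(X-74880)(X+42241)$, and
$$D=2\cdot3\cdot5\cdot13\cdot53\cdot173\cdot677\cdot797.$$
\end{Example}

\section{Characters of Borcherds forms}\label{sec:char}

We refine the embedding trick of \cite{Bo1}. For an even lattice $M$, let $\Gamma_M$ be the group of elements of $\Spin(M\otimes\Q)$ that preserve $M$ and act trivially on $M^\vee/M$. In this section $\langle2t\rangle$ denotes the lattice $\Z$ with the form $tx^2$. We use three facts.

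\begin{enumerate}
\item[(F1)] Let $L\subset V$ be a primitive sublattice of a lattice $M$ of signature $(n,2)$, with orthogonal complement $R$. Let $F'$ be an input for $M$ with integer coefficients and even constant term $c_0(0)$. Let $F$ be its contraction with the vector-valued theta series of $R$. Then the character of $\psi_F$ on $\Gamma_L$ is the restriction of the character of the Borcherds form of $F'$ on $\Gamma_M$ \cite[Theorem 1.1 and Lemma 3.2]{Ma}.
\item[(F2)] If $n\ge5$, then $M$ has Witt index $2$. So $\Gamma_M$ has finite abelianization and the congruence subgroup property \cite{Ra}. Every character of $\Gamma_M$ is thus trivial on a congruence subgroup.
\item[(F3)] Let $\vartheta(\tau,z)$ be the odd Jacobi theta function. Then
$$\phi_3=\frac{\vartheta(\tau,2z)^2}{\vartheta(\tau,z)^2}=\zeta+2+\zeta^{-1}+O(q),\qquad\phi_4=\frac{\vartheta(\tau,3z)}{\vartheta(\tau,z)}$$
are weak Jacobi forms of weight $0$ and indices $3$ and $4$, with integer coefficients \cite{GN}. We regard $\phi_t$ as a vector-valued form of weight $-1/2$ for $\langle2t\rangle$. Its contraction with the theta series is $\phi_t(\tau,0)$, which is $4$ for $t=3$ and $3$ for $t=4$.
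\end{enumerate}

\subsection{Proof of Theorem \ref{thm:char}(1)}

Let $F$ be the input, of type $\rho_L$, and let $\chi$ be the character of $\psi_F$. For $t=3,4$, take
$$M=L\oplus\langle2t\rangle^5,\qquad F'=F\otimes\phi_t^{\otimes5}.$$
The coefficients of $F'$ are integers, and its contraction is $4^5F$ or $3^5F$. The constant terms of $F'$ and of its contraction have the same parity, since the nonzero vectors of the complement occur in pairs $\pm x$. So (F1) applies. By (F2), the characters $\chi^{4^5}$ and $\chi^{3^5}$ are both trivial on a congruence subgroup, and hence so is $\chi$. \qed

\subsection{Proof of Theorem \ref{thm:char}(2)}

Let $\O$ be a maximal order, $L=\O\cap V$ and $Q=\nm$. Since $(D,6)=1$, we can identify $\O_p$ with $M_2(\Z_p)$ for $p=2,3$. Let $\varepsilon$ be the character of order $3$ of $\SL_2(\F_3)$ that sends $\SM1101$ to $e^{2\pi i/3}$.

\begin{Lemma}\label{lem:cubic}
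There is an input $F$ of type $\rho_L$ with integer coefficients such that the character of $\psi_F$ on $\Gamma_L$ is $\gamma\mapsto\varepsilon(\gamma\bmod3)$.
\end{Lemma}

\begin{proof}
Let $M=M_2(\Z)\oplus\langle6\rangle^3$, with the determinant as the form on $M_2(\Z)$. It has signature $(5,2)$. Let $\Psi$ be the Borcherds form of $F'=\phi_3^{\otimes3}$, whose constant term is $8$, and let $\chi'$ be its character.

Let $c(n,\ell)$ be the coefficients of the Jacobi form $F'$. In the tube coordinates $(\tau,z,\tau')$, the form $\Psi$ has an infinite product expansion. Its leading exponents in $\tau$ and $\tau'$ are \cite[Section 3]{Gr}
$$\frac1{24}\sum_\ell c(0,\ell)=\frac{64}{24}=\frac83,\qquad\frac16\sum_\ell c(0,\ell)\langle\ell,\ell\rangle=\frac{16}6=\frac83 .$$
The group $\SL_2(\Z)$ maps to $\Gamma_M$, acting on $M_2(\Z)$ by conjugation. The matrix $\SM1101$ translates both $\tau$ and $\tau'$ by $1$, so it multiplies $\Psi$ by $e^{2\pi i\cdot16/3}=e^{2\pi i/3}$. Hence $\chi'$ restricts to $\varepsilon$ on $\SL_2(\Z)$.

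Let $C_p$ be the closure of $\Gamma_M$ in $\Spin(M\otimes\Q_p)$. By (F2) and strong approximation, $\chi'=\prod\chi'_p$ for characters $\chi'_p$ of $C_p$. For $p\ge5$ the group $C_p=\Spin_7(\Z_p)$ is perfect, so $\chi'_p=1$. By the previous paragraph, $\chi_2'$ is trivial on $\SL_2(\Z_2)$ and $\chi_3'$ restricts to $\varepsilon$ on $\SL_2(\Z_3)$.

We now embed $L$ in $M$. For $p=2,3$, let $\iota_p$ be the inclusion $L_p\subset M_2(\Z_p)\subset M\otimes\Z_p$. For $p\ge5$, the lattice $M\otimes\Z_p$ splits off three hyperbolic planes, so there is a primitive embedding $\iota_p$ of $L_p$ in it. By the Hasse--Minkowski theorem there is an embedding $\iota_0:V\to M\otimes\Q$, and we take $\iota_p=\iota_0$ for almost all $p$.

The orthogonal complement of $V$ has dimension $4$, so its local spinor norms are surjective. By Witt's theorem, $\iota_p=g_p\iota_0$ with $g_p$ in the spin group. By strong approximation, $g_p=k_pg$ with $k_p\in C_p$ and $g$ rational. Then $\iota=g\iota_0$ equals $k_p^{-1}\iota_p$ at every $p$, so it embeds $L$ primitively in $M$.

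For $\gamma\in\Gamma_L$, the images of $\gamma$ under $\iota$ and $\iota_p$ are conjugate in $C_p$. Therefore $\chi'(\iota\gamma)=\varepsilon(\gamma\bmod3)$. Now apply (F1).
\end{proof}

Let $\Gamma=N_B^+(\O)/\Q^\times$ be the group uniformizing $X_0^D(1)/W_{D,1}$, and let $A$ be its image in the orthogonal group of $L^\vee/L$. The discriminant form is the sum of a group of order $2$ and an anisotropic plane over $\F_p$ for each $p|D$. So $|A|$ divides $\prod_{p|D}2(p+1)$, which is prime to $3$.

With $F$ as in Lemma \ref{lem:cubic}, put
$$F^*=4\sum_{a\in A}aF.$$
This input is invariant under $O_L^+=\Gamma\times\{\pm1\}$. The weight of $\psi_{F^*}$ is divisible by $4$ and all its orders are even, so the criterion predicts a trivial character.

On the other hand, $\psi_{F^*}$ is, up to a constant, a product of $4|A|$ translates of $\psi_F$ under $\Gamma$. Every element of $\Gamma$ is represented by an element of $\O$ whose norm is a positive divisor of $D$, and so is congruent to $1$ modulo $3$. Conjugation by it therefore preserves the character $\gamma\mapsto\varepsilon(\gamma\bmod3)$. Thus the character of $\psi_{F^*}$ on $\Gamma_L$ is $\varepsilon^{4|A|}$. By strong approximation $\Gamma_L$ maps onto $\SL_2(\F_3)$, so this character has order $3$. \qed

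\end{document}
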